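\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,top=3cm,bottom=3cm,left=2.7cm,right=2.7cm]{geometry}
\usepackage{amssymb,amsmath,mathtools,enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1: #2.}}

\begin{document}

\title[Boij--S\"oderberg theory over enveloping algebras]{Boij--S\"oderberg theory over enveloping algebras and connected Hopf algebras}
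\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Boij--S\"oderberg decomposition theorem and the multiplicity conjecture over the enveloping algebra of every finite-dimensional positively graded Lie algebra, in any characteristic. We also prove them over every connected graded Hopf algebra of finite Gelfand--Kirillov dimension in characteristic zero. Both results follow from a comparison theorem: every Betti table over such an algebra is a Betti table over a polynomial ring with coefficients in a division algebra, so one of its multiples is a commutative Betti table. We deduce inequalities for the weights in the homology of nilpotent Lie algebras. We also determine the cone of Betti tables over regular graded Clifford algebras, and realize over division algebras the two integral points recently shown not to occur over enveloping algebras.
\end{abstract}

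\maketitle
\tableofcontents

\section{Introduction}

This paper carries Boij--S\"oderberg theory over to a large class of noncommutative algebras. Over a standard graded polynomial ring, the Betti table of a module of finite length is a positive rational combination of pure diagrams. This was conjectured by Boij and S\"oderberg \cite{BS08} and proved by Eisenbud and Schreyer \cite{ES09}. Not every integral point of the resulting cone is a Betti table; see \cite{BHW} for recent work on its arithmetic. Erman and Sam \cite[\S6]{ErmanSam} observed that the missing point $(1,2,2,1)$, with degrees $(0,1,3,4)$, does occur over the enveloping algebra of the Heisenberg Lie algebra. They asked whether enveloping algebras supply all missing points on pure rays. Jiang, Li, Sun, Wang, Xiao and Yu \cite{Rethlas} recently showed that they do not.

Behind those questions lies a more basic one, which the counterexamples leave open: does the Boij--S\"oderberg cone govern resolutions over an enveloping algebra at all? The proof in \cite{ES09} tensors a resolution with vector bundles on projective space, and this operation is not available over $U(\g)$. Nor can one simply replace $U(\g)$ by its associated graded ring. For the Heisenberg algebra that ring is $k[x,y,z]$ with $\deg z=2$. No multiple of the table above occurs over it, because a presentation matrix with linear entries cannot involve $z$. Our main result answers the question affirmatively (Problem~\ref{prob:cone}).

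\begin{theorem*}
Let $A$ be the enveloping algebra of an $n$-dimensional positively graded Lie algebra over any field, or a connected graded Hopf algebra of Gelfand--Kirillov dimension $n<\infty$ over a field of characteristic zero. For every finitely generated graded $A$-module $M$, a positive integral multiple of $\beta(M)$ is the Betti table of a module over a standard graded polynomial ring in $n$ variables over a field. If $M$ has finite length, then $\beta(M)$ lies in the Boij--S\"oderberg cone of codimension $n$.
\end{theorem*}

Problem~\ref{prob:mult} concerns the multiplicity conjecture of Herzog, Huneke and Srinivasan \cite{HS98}, which was the original motivation for the theory. We prove it for finite length modules over all these algebras, together with its equality case. For the trivial module it gives, for every positively graded Lie algebra with a homogeneous basis of degrees $a_1,\dots,a_n$,
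\[
   t_1t_2\cdots t_n\ \le\ n!\,a_1a_2\cdots a_n\ \le\ T_1T_2\cdots T_n ,
\]
where $t_i$ and $T_i$ are the least and greatest weights in $H_i(\g,k)$.

Problem~\ref{prob:rays} asks how much of the cone is attained. In positive characteristic every $U(\g)$ attains every pure ray once the degrees are multiplied by a fixed integer. Regular graded Clifford algebras attain the whole cone, so both halves of the Eisenbud--Schreyer theorem hold for them.

Finally, Problem~\ref{prob:integral} returns to integral points. Our proof shows that $\beta(M)$ itself, and not just a multiple, occurs over $D[w_1,\dots,w_n]$ for a division algebra $D$. These rings therefore realize everything that enveloping algebras do. We show that they realize every integral point on an infinite family of pure rays, which includes both counterexamples of \cite{Rethlas}.

The idea of comparing cones of tables through Ulrich modules, or approximations to them, is due to Eisenbud and Schreyer, Eisenbud and Erman, and Iyengar, Ma and Walker; see \cite[\S3]{ErmanSam}, \cite{EE17} and \cite{IMW23}. Those works concern commutative rings. The new ingredient here is the construction of a suitable bimodule. We apply the $n$-fold coproduct and dilate the $i$-th tensor factor by its own variable $w_i$. In characteristic $p$ this turns $A$ into an algebra of matrices of forms in $w_1,\dots,w_n$. We know of no earlier positivity theorem of Boij--S\"oderberg type for nonabelian enveloping algebras.

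Two things are not proved here. We do not determine the exact subcone attained over a given nonabelian $U(\g)$, and we do not decide Problem~\ref{prob:integral} for all degree sequences.

\section{Statements of the problems}\label{sec:statements}

We fix notation and then list the problems, whose formulations are ours. They are treated in the same order in Section~\ref{sec:proofs}.

\subsection{The commutative theory}

Let $A=\bigoplus_{j\ge0}A_j$ be a Noetherian graded ring with $A_0$ a division ring, and put $A_+=\bigoplus_{j>0}A_j$. Unless stated otherwise, modules are finitely generated graded right modules. The \emph{Betti table} $\beta(M)$ records the number $\beta_{i,j}(M)$ of copies of $A(-j)$ in the $i$-th term of the minimal free resolution of $M$. For a table $\beta$ we put $P_\beta(s)=\sum_{i,j}(-1)^i\beta_{i,j}s^j$. A graded $k$-algebra is \emph{connected} if $A_0=k$. Throughout, $n\ge1$, and the variables $w_1,\dots,w_n$ are central of degree $1$.

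A \emph{degree sequence} is a sequence of integers $d=(d_0<\dots<d_n)$. Its \emph{pure diagram} $\pi(d)$ has as its only nonzero entries
\[
   \pi(d)_{0,d_0}=1,\qquad
   \pi(d)_{i,d_i}=\prod_{l\ne0,i}\frac{d_l-d_0}{|d_l-d_i|}\quad(1\le i\le n).
\]
Its positive multiples form the \emph{pure ray} of $d$, and these rays span the \emph{Boij--S\"oderberg cone} $\mathbb B_n$. A finite length module over $K[w_1,\dots,w_n]$ whose table is supported at the positions $(i,d_i)$ has its table on this ray \cite{HK84}. Moreover \cite{HM85},
\begin{equation}\label{eq:HM}
   \lim_{s\to1}\frac{P_{\pi(d)}(s)}{(1-s)^n}=\frac1{n!}\prod_{i=1}^n(d_i-d_0).
\end{equation}

\begin{theorem}[{\cite[Theorems 0.1 and 0.2]{ES09}, \cite{BS12}}]\label{thm:ES}
Let $K$ be any field and $S=K[w_1,\dots,w_n]$.
\begin{enumerate}[\rm(1)]
\item For every degree sequence $d$, some positive multiple of $\pi(d)$ is the Betti table of an $S$-module of finite length.
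\item The Betti table of a finite length $S$-module is, in a unique way, a positive rational combination of pure diagrams whose degree sequences form a chain in the termwise order.
\item The Betti table of any $S$-module is a positive rational combination of pure diagrams of degree sequences with at most $n+1$ terms.
\end{enumerate}
\end{theorem}

Part (1) was first proved in characteristic zero in \cite{EFW11}.

\subsection{The noncommutative problems}

In the first three problems, $\g$ is an $n$-dimensional positively graded Lie algebra over a field.

\begin{problem}\label{prob:cone}
Does the Betti table of every finite length $U(\g)$-module lie in $\mathbb B_n$? What about other connected graded Hopf algebras?
\end{problem}

\begin{problem}\label{prob:mult}
Do the bounds of the multiplicity conjecture hold for finite length modules over these algebras?
\end{problem}

\begin{problem}\label{prob:rays}
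Which pure rays are attained over $U(\g)$? Over which noncommutative algebras is all of $\mathbb B_n$ attained?
\end{problem}

\begin{problem}[A variant of Questions 6.1 and 6.2 of \cite{ErmanSam}]\label{prob:integral}
Is every nonzero integral point on a pure ray of $\mathbb B_n$ the Betti table of a finite length module over $D[w_1,\dots,w_n]$, for some division algebra $D$?
\end{problem}

\section{Proofs}\label{sec:proofs}

Each subsection begins with the definitions and lemmas it needs and then states and proves the corresponding theorem. Unadorned tensor products are over $k$.

\subsection{Solution to Problem~\ref{prob:cone}}

We isolate the structure that the proof uses.

\begin{definition}\label{def:tri}
A connected graded $k$-algebra $A$ is \emph{triangular of type $(a_1,\dots,a_n)$} if it has homogeneous elements $z_1,\dots,z_n$ of degrees $a_1,\dots,a_n\ge1$ and a homomorphism of graded algebras $\Delta\colon A\to A\otimes A$ with the following properties. Write $A^{<j}$ for the subalgebra generated by $z_1,\dots,z_{j-1}$.
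\begin{enumerate}[(T1)]
\item The ordered monomials $z_1^{m_1}\cdots z_n^{m_n}$ form a basis of $A$.
\item $[z_j,z_l]\in A^{<j}$ for $l<j$.
\item $\Delta(z_j)-z_j\otimes1-1\otimes z_j\in A^{<j}\otimes A^{<j}$ for all $j$.
\end{enumerate}
\end{definition}

By (T1) and (T2), $A^{<j+1}$ is the differential polynomial ring $A^{<j}[z_j;\delta_j]$, where $\delta_j=[z_j,-]$. Hence $A$ is a Noetherian domain of global dimension at most $n$ \cite[1.2.9 and 7.5.3]{MR}. Its Hilbert series is $\prod_j(1-s^{a_j})^{-1}$, so every $A$-module $M$ has Hilbert series
\begin{equation}\label{eq:hilb}
   H_M(s)=\frac{P_{\beta(M)}(s)}{\prod_{j=1}^n(1-s^{a_j})}.
\end{equation}

\begin{example}\label{ex:tri}
(a) Let $\g$ be an $n$-dimensional positively graded Lie algebra over any field. Choose a homogeneous basis $z_1,\dots,z_n$ with weakly decreasing degrees. Then $U(\g)$ is triangular. Indeed, (T1) is the Poincar\'e--Birkhoff--Witt theorem, (T2) holds because $[z_j,z_l]\in\g$ has degree greater than $a_j$, and (T3) holds for the usual coproduct.

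(b) Zhou, Shen and Lu \cite{ZSL20} proved that a connected graded Hopf algebra of Gelfand--Kirillov dimension $n<\infty$ over a field of characteristic zero has homogeneous generators $z_1,\dots,z_n$ satisfying (T1)--(T3) for its coproduct. It is therefore triangular.
\end{example}

The first lemma produces functors that multiply Betti tables by a constant.

\begin{lemma}\label{lem:flat}
Let $A$ be a connected graded Noetherian $K$-algebra of global dimension at most $n$, and let $S=K[w_1,\dots,w_n]$. Let $A\to\Mat_N(S)$ be a homomorphism of graded $K$-algebras, and regard the space of columns $U=S^N$ as an $(A,S)$-bimodule. If $\dim_KU/A_+U<\infty$, then $U$ is a graded free left $A$-module, and $\beta(M\otimes_AU)=N\beta(M)$ for every $A$-module $M$.
\end{lemma}

\begin{proof}
By Nakayama's lemma $U$ is finitely generated over $A$. Since $A$ is Noetherian, each $\Tor_i^A(K,U)$ is finite-dimensional. Let $G$ be the minimal resolution of the right $A$-module $K$. Then $G\otimes_AU$ is a complex of finitely generated graded free $S$-modules, of length at most $n$, whose homology has finite length. By the acyclicity lemma \cite[Lemma~20.11]{Eis95} it is exact in positive homological degrees. So $\Tor_1^A(K,U)=0$, and $U$ is free.

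The functor $-\otimes_AU$ is thus exact. It takes $A(-j)$ to $S(-j)^N$, and it takes matrices with entries of positive degree to matrices with entries of positive degree. Hence it takes minimal resolutions to minimal resolutions.
\end{proof}

The second lemma is classical for enveloping algebras. For iterated Hopf Ore extensions it follows from work of Brown and Zhang \cite{BZ22}. We include the standard argument.

\begin{lemma}\label{lem:PI}
Let $k$ have characteristic $p>0$, and let $B=k[y_1][y_2;\delta_2]\cdots[y_m;\delta_m]$ be an iterated differential polynomial $k$-algebra. Then the division ring of fractions of $B$ is finite-dimensional over its center.
\end{lemma}

\begin{proof}
We show by induction on $m$ that the division ring of fractions is finite-dimensional over a central subfield that is finitely generated over $k$. Suppose that a division ring $E$ has this property, with central subfield $L$, and let $\delta$ be a $k$-derivation of $E$. Then $\delta$ vanishes on the compositum $L'=kL^p$, and $[E:L']<\infty$. The maps $\delta^{p^i}$ are $L'$-linear endomorphisms of $E$, so there is a nontrivial relation $\sum_ic_i\delta^{p^i}=0$ with $c_i\in L'$.

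In $E[y;\delta]$ we have $[y^{p^i},e]=\delta^{p^i}(e)$ for $e\in E$. So $u=\sum_ic_iy^{p^i}$ commutes with $E$. It also commutes with $y$, as do the elements of $L'$. Thus $E[y;\delta]$ is finite over the central subring $L'[u]$, and its division ring of fractions is finite-dimensional over $L'(u)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a triangular $k$-algebra of type $(a_1,\dots,a_n)$, and let $M$ be an $A$-module. There are a division algebra $D$, of finite dimension $N^2$ over its center, a field $K$, and modules $M'$ over $D[w_1,\dots,w_n]$ and $M''$ over $K[w_1,\dots,w_n]$, such that
\[
   \beta(M')=\beta(M),\qquad \beta(M'')=N\beta(M).
\]
If $M$ has finite length, so do $M'$ and $M''$. If $\operatorname{char}k>0$, then $D$ and $K$ depend only on $A$, and $M'$ and $M''$ are exact functors of $M$.
\end{theorem}

The rings $D$ and $K$ produced by the proof have positive characteristic even when $k$ does not. This is harmless, since $\mathbb B_n$ does not depend on the field.

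\begin{proof}
We abbreviate $(w_1,\dots,w_n)$ to $w$. The statement about finite length follows from the rest. Indeed, if $M$ has finite length, then $(1-s)^n$ divides $P_{\beta(M)}$ by \eqref{eq:hilb}, so the Hilbert series of $M'$ and $M''$ are Laurent polynomials.

\step{1}{an auxiliary filtration}
Expand the elements in (T2) and (T3) in ordered monomials. Recursively assign to $z_j$ a positive integer \emph{weight} $\omega_j$ that exceeds the weight of every monomial occurring in some $[z_j,z_l]$ with $l<j$, and the total weight of every tensor occurring in $\Delta(z_j)-z_j\otimes1-1\otimes z_j$. This is possible because these expansions involve only $z_1,\dots,z_{j-1}$.

Filter $A$ by letting the $m$-th piece be the span of the words in the $z_j$ of weight at most $m$. Replacing $z_jz_l$ by $z_lz_j$ changes a word by terms of smaller weight. So the $m$-th piece is spanned by the ordered monomials of weight at most $m$, and (T1) shows that $\gr A$ is the commutative polynomial ring $k[z_1,\dots,z_n]$. Give the tensor powers of $A$ the product filtration. Then $\Delta$ is filtered, and $\Delta(z_j)$ has leading term $z_j\otimes1+1\otimes z_j$.

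\step{2}{reduction to positive characteristic}
Suppose that $\operatorname{char}k=0$. Let $F$ be the minimal resolution of $M$, a finite complex of finitely generated free modules. Choose a finitely generated subring $R\subset k$ containing the coefficients of the $[z_j,z_l]$, of the $\Delta(z_j)$, and of the entries of the differentials of $F$. The $R$-span $A_R$ of the ordered monomials is a subring of $A$ with $\Delta(A_R)\subseteq A_R\otimes_RA_R$. We have $\gr A_R=R[z_1,\dots,z_n]$, so $A_R$ is Noetherian. The complex $F$ is the base change of a complex $F_R$ of free $A_R$-modules.

Give each $H_i(F_R)$ a good filtration, and apply the graded form of generic freeness \cite[Theorem~14.4]{Eis95} to the associated graded module. After inverting one element of $R$, all the $H_i(F_R)$ are free over $R$. For $i>0$ they vanish after tensoring with $k$, so they are zero. Thus $F_R$ is a resolution of a free $R$-module by free $R$-modules.

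Let $\kappa$ be the quotient of $R$ by a maximal ideal. It is a finite field. The algebra $A_R\otimes_R\kappa$ is triangular of the same type as $A$, and $F_R\otimes_R\kappa$ is a minimal free resolution over it with the same Betti table as $F$. So we may assume from now on that $\operatorname{char}k=p>0$.

\step{3}{the dilated coproduct}
Put $B=A^{\otimes n}$, and let $z_j^{(i)}\in B$ be the copy of $z_j$ in the $i$-th factor. Then $B$ is an iterated differential polynomial algebra, and $\gr B$ is the polynomial ring on the $z_j^{(i)}$. By Lemma~\ref{lem:PI}, the division ring of fractions $D$ of $B$ has finite dimension $N^2$ over its center $Z$.

Define $\Delta_m\colon A\to A^{\otimes m}$ by $\Delta_1=\mathrm{id}$ and $\Delta_{m+1}=(\Delta\otimes\mathrm{id}^{\otimes(m-1)})\circ\Delta_m$. Define an algebra homomorphism $\theta\colon B\to B[w]$ on tensors of homogeneous elements by
\[
   \theta(b_1\otimes\dots\otimes b_n)
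   =(b_1\otimes\dots\otimes b_n)\,w_1^{\deg b_1}\cdots w_n^{\deg b_n}.
\]
We grade $B[w]$ and $D[w]$ by the degree in $w$ alone. Then
\[
   \varphi=\theta\circ\Delta_n\colon A\longrightarrow B[w]\subseteq D[w]
\]
is a homomorphism of graded algebras. By Step~1, the coefficients of $\varphi(z_j)$ have weight at most $\omega_j$, and their parts of weight $\omega_j$ make up the form
\[
   f_j=\sum_{i=1}^n z_j^{(i)}\,w_i^{a_j}\ \in\ (\gr B)[w].
\]

\step{4}{the right ideal $\varphi(A_+)D[w]$ contains all forms of large degree}
Put $\tau=1+\sum_j(a_j-1)$, and let $r$ be the number of monomials of degree $\tau$ in $w$. Consider the map of free right $B$-modules
\[
   \psi\colon\bigoplus_{j=1}^nB[w]_{\tau-a_j}\longrightarrow B[w]_\tau,
   \qquad (g_j)_j\longmapsto\sum_j\varphi(z_j)g_j,
\]
written as a matrix with $r$ rows in the monomial bases. In a column coming from the $j$-th summand, all entries have weight at most $\omega_j$. Their parts of weight $\omega_j$ form the matrix $\bar\psi$, over $\gr B$, of the map $(g_j)_j\mapsto\sum_jf_jg_j$.

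Specialize $z_j^{(i)}$ to $1$ if $i=j$ and to $0$ otherwise. Then $f_j$ becomes $w_j^{a_j}$, and every monomial of degree $\tau$ is divisible by one of these powers. So $\bar\psi$ has an $r\times r$ submatrix $\bar\psi_0$ with nonzero determinant. Let $\psi_0$ be the corresponding submatrix of $\psi$, and let $j(c)$ be the summand from which its $c$-th column comes.

We claim that $\psi_0$ is injective on $B^r$. Let $v=(v_c)\ne0$, and let $\omega$ be the maximum of $\operatorname{weight}(v_c)+\omega_{j(c)}$ over the nonzero entries. Let $\bar v\in(\gr B)^r$ have as its $c$-th entry the part of $v_c$ of weight $\omega-\omega_{j(c)}$. Then $\bar v\ne0$, and the part of $\psi_0v$ of weight $\omega$ is $\bar\psi_0\bar v$. This is nonzero because $\gr B$ is a commutative domain and $\det\bar\psi_0\neq0$. The claim follows.

Clearing denominators on the right shows that $\psi_0$ is injective on $D^r$, hence bijective. Therefore
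\begin{equation}\label{eq:cofinite}
   \varphi(A_+)\,D[w]\ \supseteq\ D[w]_{\ge\tau}.
\end{equation}

\step{5}{conclusion}
Choose a field $K\supseteq Z$ with $D\otimes_ZK\cong\Mat_N(K)$, and put $S=K[w]$. Then $D[w]\otimes_ZK\cong\Mat_N(S)$, so $\varphi$ makes $U=S^N$ into an $(A\otimes K,S)$-bimodule. By \eqref{eq:cofinite}, $A_+U$ contains $U_{\ge\tau}$. Lemma~\ref{lem:flat} applies to the triangular $K$-algebra $A\otimes K$. It shows that $U$ is flat over $A$, and that $M''=M\otimes_AU$ has Betti table $N\beta(M)$.

As a left $A$-module, $D[w]\otimes_ZK$ is isomorphic to $U^{\oplus N}$, and it contains $D[w]$ as a direct summand. So $D[w]$ is flat over $A$. Hence $F\otimes_AD[w]$ is a minimal resolution of $M'=M\otimes_AD[w]$, and $\beta(M')=\beta(M)$.
\end{proof}

Combining this with Theorem~\ref{thm:ES} gives the following. Together with Example~\ref{ex:tri}, it completes the proof of the theorem in the introduction.

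\begin{corollary}\label{cor:BS}
Let $A$ be triangular of type $(a_1,\dots,a_n)$. The Betti table of any $A$-module is a positive rational combination of pure diagrams of degree sequences with at most $n+1$ terms. The Betti table of a finite length $A$-module lies in $\mathbb B_n$, and is in a unique way a positive rational combination of pure diagrams along a chain.\qed
\end{corollary}

\subsection{Solution to Problem~\ref{prob:mult}}

For a nonzero module $M$ of finite length, let $t_i$ and $T_i$ be the least and greatest $j$ with $\beta_{i,j}(M)\ne0$, and put $\beta_i=\sum_j\beta_{i,j}(M)$. The resolution of $M$ is \emph{pure} if $t_i=T_i$ for all $i$.

\begin{theorem}\label{thm:mult}
Let $A$ be triangular of type $(a_1,\dots,a_n)$, and let $M\ne0$ be a finite length $A$-module generated in degree $0$. Then
\[
   \frac{\beta_0\,t_1\cdots t_n}{n!\,a_1\cdots a_n}\ \le\ \dim_kM\ \le\
   \frac{\beta_0\,T_1\cdots T_n}{n!\,a_1\cdots a_n}.
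\]
Equality holds on either side if and only if the resolution of $M$ is pure.
\end{theorem}

\begin{proof}
We argue as in the commutative case \cite{BS08}. By Corollary~\ref{cor:BS}, $\beta(M)=\sum_dc_d\,\pi(d)$ with all $c_d>0$. Each $d$ that occurs has $d_0=0$ and $t_i\le d_i\le T_i$, and $\sum_dc_d=\beta_0$. Letting $s\to1$ in \eqref{eq:hilb} and using \eqref{eq:HM}, we get
\[
   n!\,a_1\cdots a_n\,\dim_kM=\sum_dc_d\,d_1\cdots d_n .
\]
Both inequalities follow. Equality on the left means that $(0,t_1,\dots,t_n)$ is the only sequence that occurs, which is equivalent to purity. The same applies on the right.
\end{proof}

For $A=U(\g)$, the number $\beta_{i,j}(k)$ is the dimension of the degree $j$ part of the Lie algebra homology $H_i(\g,k)$. The degrees that occur are called the \emph{weights} of $H_i(\g,k)$.

\begin{corollary}\label{cor:Lie}
Let $\g$ be a positively graded Lie algebra with a homogeneous basis of degrees $a_1,\dots,a_n$. Let $t_i$ and $T_i$ be the least and greatest weights of $H_i(\g,k)$. Then
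\[
   t_1\cdots t_n\ \le\ n!\,a_1\cdots a_n\ \le\ T_1\cdots T_n,
\]
with equality on either side if and only if each $H_i(\g,k)$ has a single weight. If $\g$ is generated in degree $1$, then also
\[
   \prod_{i=2}^n\frac{T_i}{T_i-1}\ \le\ \dim\g_1\ \le\ \prod_{i=2}^n\frac{t_i}{t_i-1}.
\]
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm:mult} for $M=k$. If $\g$ is generated in degree $1$, then $H_1(\g,k)=\g_1$. So every $d$ in the decomposition of $\beta(k)$ has $d_0=0$ and $d_1=1$. Comparing the entries at position $(1,1)$ gives $\dim\g_1=\sum_dc_d\prod_{i\ge2}d_i/(d_i-1)$, with $\sum_dc_d=1$ and $2\le t_i\le d_i\le T_i$ for $i\ge2$.
\end{proof}

\begin{example}
The four-dimensional Lie algebra with nonzero brackets $[x,y]=z$ and $[x,z]=u$ has a basis of degrees $1,1,2,3$. The weights of $H_0,\dots,H_4$, with multiplicity, are $(0)$, $(1,1)$, $(3,4)$, $(6,6)$ and $(7)$. The decomposition is
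\[
   \beta(k)=\tfrac47\,\pi(0,1,3,6,7)+\tfrac37\,\pi(0,1,4,6,7),
\]
and the first pair of inequalities in Corollary~\ref{cor:Lie} reads $126\le144\le168$.
\end{example}

\subsection{Solution to Problem~\ref{prob:rays}}

Write $\mathbb B(A)$ for the convex cone spanned by the Betti tables of finite length $A$-modules. If $A$ is triangular and some $a_j>1$, then $\mathbb B(A)$ is a proper subcone of $\mathbb B_n$. Indeed, by \eqref{eq:hilb} the polynomial $P_\beta$ of any $\beta\in\mathbb B(A)$ vanishes at the $a_j$-th roots of unity, and this excludes the Koszul table. This is the obstruction used in \cite{Rethlas}. In positive characteristic it disappears after the degrees are rescaled.

\begin{theorem}\label{thm:rays}
Let $\g$ be an $n$-dimensional positively graded Lie algebra over a field $k$ of characteristic $p>0$. There is an integer $e\ge1$ such that $\mathbb B(U(\g))$ contains the pure ray of $(ed_0,\dots,ed_n)$ for every degree sequence $d$.
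\end{theorem}

\begin{proof}
Use the basis of Example~\ref{ex:tri}(a), and let $q$ be a power of $p$ larger than all the $a_j$. Then $\operatorname{ad}(z_j^q)=(\operatorname{ad}z_j)^q$ vanishes on $\g$ for degree reasons, so $z_j^q$ is central. Put $e=q\,a_1\cdots a_n$ and $y_j=z_j^{e/a_j}$. The $y_j$ are central of degree $e$. By the Poincar\'e--Birkhoff--Witt theorem they generate a polynomial ring over which $U(\g)$ is free of finite rank.

By Theorem~\ref{thm:ES}(1), $k[y_1,\dots,y_n]$ has a finite length module with a pure resolution in degrees $ed_0,\dots,ed_n$. Inducing it to $U(\g)$ preserves finite length and the Betti table.
\end{proof}

We next give noncommutative algebras for which no rescaling is needed. Let $\operatorname{char}k\ne2$, and let $Q^{(1)},\dots,Q^{(n)}$ be symmetric $n\times n$ matrices over $k$. Their \emph{graded Clifford algebra} $C$ is generated by elements $\xi_1,\dots,\xi_n$ of degree $1$ and central elements $\chi_1,\dots,\chi_n$ of degree $2$, subject to
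\[
   \xi_i\xi_j+\xi_j\xi_i=2\sum_{l=1}^nQ^{(l)}_{ij}\chi_l .
\]
It is free over $k[\chi_1,\dots,\chi_n]$ on the squarefree monomials in the $\xi_i$. So it is Noetherian with Hilbert series $(1-s)^{-n}$. We call $C$ \emph{regular} if the quadratic forms $Q^{(l)}$ have no common nonzero root over $\bar k$. In that case $C$ has global dimension $n$ \cite{AL85,LB95}.

\begin{theorem}\label{thm:Cliff}
Let $C$ be a regular graded Clifford algebra, and let $S=k[w_1,\dots,w_n]$. Up to positive integral multiples, the Betti tables of $C$-modules are exactly the Betti tables of $S$-modules, and the same holds for modules of finite length. In particular $\mathbb B(C)=\mathbb B_n$, and $C$ has finite length modules with pure resolutions of every type.
\end{theorem}

\begin{proof}
Let $E$ be the ordinary Clifford algebra of the orthogonal sum of the forms $Q^{(l)}$, and put $N=\dim_kE$. It has generators $\xi_i^{(l)}$ with $\xi_i^{(l)}\xi_j^{(l)}+\xi_j^{(l)}\xi_i^{(l)}=2Q^{(l)}_{ij}$, and generators with different upper indices anticommute. Hence
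\[
   \xi_i\longmapsto\sum_l\xi_i^{(l)}w_l,\qquad \chi_l\longmapsto w_l^2
\]
defines a graded homomorphism $C\to E[w]\subseteq\Mat_N(S)$, where $E$ acts on itself by left multiplication. Put $U=S^N$. The quotient $U/C_+U$ is killed by all the $w_l^2$, so it is finite-dimensional. By Lemma~\ref{lem:flat}, $U$ is free over $C$, and $-\otimes_CU$ multiplies Betti tables by $N$.

Since $C$ and $S$ have the same Hilbert series, a basis of $U$ over $C$ consists of $N$ elements of degree $0$. So the exact functor $U\otimes_S-$ takes $S(-j)$ to $C(-j)^N$, and it takes a minimal resolution over $S$ to a minimal resolution of a left $C$-module with $N$ times the Betti table. Left and right $C$-modules correspond through the anti-automorphism fixing the generators. Both functors multiply Hilbert series by $N$, so they preserve finite length.
\end{proof}

\subsection{Partial solution to Problem~\ref{prob:integral}}

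By Theorem~\ref{thm:main}, every integral point realized over an enveloping algebra is realized over some $D[w_1,\dots,w_n]$. The next theorem shows that these rings realize strictly more.

We use Amitsur's theorem on generic matrices \cite[\S3.2]{Rowen}. Take at least two $N\times N$ matrices whose entries are independent indeterminates over $k$, and let $K$ be the field these indeterminates generate. The $k$-algebra generated by the matrices is a domain. Its ring of central fractions $D\subseteq\Mat_N(K)$ is a division algebra with center $Z\subseteq K$, and $D\otimes_ZK=\Mat_N(K)$.

\begin{theorem}\label{thm:integral}
Let $k$ be a field, let $n\ge2$, and let $d$ be a degree sequence in which $d_2,\dots,d_n$ are consecutive integers. Every nonzero integral point $\beta$ on the pure ray of $d$ is the Betti table of a finite length module over $D[w_1,\dots,w_n]$, for some division $k$-algebra $D$ that is finite-dimensional over its center.
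\end{theorem}

\begin{proof}
Write $\beta_i=\beta_{i,d_i}$. By Theorem~\ref{thm:ES}(1), and taking direct sums, there is an $N\ge1$ such that $N\beta$ is the Betti table of a finite length $k[w]$-module.

\step{1}{purity is a determinantal condition}
Let $K$ be any field, let $S=K[w]$, and consider a graded map
\[
   \phi\colon S(-d_1)^{N\beta_1}\longrightarrow S(-d_0)^{N\beta_0}
\]
with cokernel $L$. We claim that $L$ has finite length and Betti table $N\beta$ if and only if $\phi$ is bijective in degree $d_2-1$.

Suppose that $L$ has finite length and this table. Then $\phi$ is a minimal presentation, so $\ker\phi$ is generated in degree $d_2$. The top degree of $L$ is $d_n-n=d_2-2$. Hence $\phi$ is bijective in degree $d_2-1$.

Conversely, suppose that $\phi$ is bijective in that degree. Since $L$ is generated in degree $d_0<d_2-1$, it vanishes in all degrees at least $d_2-1$. So $L$ has finite length, and the Koszul complex gives $\beta_{i,j}(L)=0$ for $j>d_2-2+i$. Since $\ker\phi$ is torsion-free, it vanishes in all degrees at most $d_2-1$. So $\phi$ is a minimal presentation, and $\beta_{i,j}(L)=0$ for $i\ge2$ and $j<d_2-2+i$. Thus $L$ has a pure resolution of type $d$ with $N\beta_0$ generators, and its table is $N\beta$.

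\step{2}{generic matrices}
Now let all the coefficients of $\phi$ be independent indeterminates, and let $K$ be the field they generate over $k$. By Step~1 and the choice of $N$, the degree $d_2-1$ part of $\phi$ is a square matrix whose determinant is nonzero at some $k$-point. So its determinant is nonzero, and $\operatorname{coker}\phi$ has finite length and Betti table $N\beta$.

Divide $\phi$ into $N\times N$ blocks. It becomes a $\beta_0\times\beta_1$ matrix of forms whose coefficients are generic matrices, and there are at least two of these because $n\ge2$. Let $D$ be the division algebra that they generate, and let $M$ be the cokernel of this matrix over $D[w]$. As in Step~5 of the proof of Theorem~\ref{thm:main}, $S^N$ is flat over $D[w]$, because $D[w]\otimes_ZK=\Mat_N(S)$. So $-\otimes_{D[w]}S^N$ multiplies Betti tables by $N$. It takes $M$ to $\operatorname{coker}\phi$. Hence $\beta(M)=\beta$. Finally, $(1-s)^n$ divides $P_\beta$, so $M$ has finite length.
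\end{proof}

The counterexamples in \cite{Rethlas} are the point $(1,2,9,8)$ with degrees $(0,6,20,21)$ and the point $(1,2,5,6,2)$ with degrees $(0,1,4,5,6)$. Both degree sequences satisfy the hypothesis of Theorem~\ref{thm:integral}. Both points are therefore Betti tables over polynomial rings with coefficients in a division algebra.

\end{document}
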